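\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{amsmath,amssymb,mathtools}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\Cond}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\Call}[1]{\kw{call}\ #1}
\newcommand{\RT}[3]{\kw{rt}(#1,#2,#3)}
\newcommand{\End}{\kw{end}}
\newcommand{\lft}{\kw{left}}
\newcommand{\rgt}{\kw{right}}
\newcommand{\com}{\kw{com}}
\newcommand{\sel}{\kw{sel}}
\newcommand{\pn}{\operatorname{pn}}
\newcommand{\am}{\operatorname{amend}}
\newcommand{\run}{\operatorname{run}}
\newcommand{\ev}{\operatorname{eval}}
\newcommand{\br}{\operatorname{branch}}
\newcommand{\ps}{\mathit{ps}}
\newcommand{\proj}[1]{[\![#1]\!]_r}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\steps}[1]{\xRightarrow{\,#1\,}}
\newcommand{\rn}[1]{\textsc{#1}}

\title{Meet You at the Call!}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\subtitle{A Short Proof that Choreography Amendment Is Correct}
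\titlerunning{Meet You at the Call!}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Concurrency}
\keywords{choreographic programming, amendment, operational correspondence}

\begin{document}

\maketitle

\begin{abstract}
A choreography describes a whole communicating system in one program, and it can be compiled only if each process learns of the choices that affect it.
Amendment enforces this by inserting messages.
Cruz-Filipe and Montesi proved in Coq that a choreography and its amendment match each other's executions, provided that these may be extended and permuted and that the inserted messages are discounted.

We give a short proof of this theorem, starting from the transition rules.
It uses a sequential interpreter that pauses after a given number of procedure calls.
When this number is large enough, any given execution can be completed to the point where the interpreter pauses, and amendment does not move that point.
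Both directions of the theorem follow together, with no simulation argument and no appeal to confluence.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In \emph{choreographic programming}~\cite{M13,M23}, a protocol is written once, as a program that lists the communications among its participants.
A compiler, called \emph{Endpoint Projection}, then derives the code of each participant.
Projection fails when a process would have to act on a decision that it has not been told about.
Here is an example.
\begin{lstlisting}[caption={A choreography that cannot be projected.},label={lst:source}]
If auditor.suspicious
Then sensor.reading --> log.x; sensor.raw --> auditor.y; End
Else sensor.reading --> log.x; End
\end{lstlisting}
The sensor always logs its reading, and it must also hand over its raw data if the auditor is suspicious.
But only the auditor knows whether this is the case.
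The remedy is to send the sensor a constant that names the branch, in a message called a \emph{selection}.
\begin{lstlisting}[caption={Its amendment.},label={lst:amended}]
If auditor.suspicious
Then auditor --> sensor[left];
     sensor.reading --> log.x; sensor.raw --> auditor.y; End
Else auditor --> sensor[right];
     sensor.reading --> log.x; End
\end{lstlisting}

\subparagraph{Amendment.}
The procedure of \emph{amendment}~\cite{CM20} inserts such selections automatically.
Although selections leave memory untouched, they do affect scheduling.
In \cref{lst:source} the reading can be logged before the auditor decides, whereas in \cref{lst:amended} the sensor has to wait.
Cruz-Filipe and Montesi~\cite{CM23} found that effects of this kind refute the correctness statement originally given for amendment; our example follows one of theirs.
They proved a corrected statement: any execution of either program can be extended so that it is matched by an execution of the other, up to the order of actions and the extra selections.

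\subparagraph{The problem.}
A direct proof of this result has to follow an out-of-order action through the amended program, where it may be blocked by new selections.
It also has to pass from one transition to many, and this is not a matter of pasting diagrams, because the extension needed to match the first transition may diverge from the rest of the given execution.
The proof in~\cite{CM23} establishes four correspondences (one step and many steps, in each direction) by induction on transitions.
Together with the syntactic properties, that development has 50 lemmas.

\subparagraph{Contribution.}
We give a proof in which transitions and amendment are never analysed together.
We define a sequential interpreter with a counter that is decremented only by procedure calls, and we show two facts.
\begin{enumerate}
\item Every execution of length at most $n$ can be completed to the configuration that the interpreter returns on counter $n$, with the same multiset of actions.
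This does not involve amendment.
\item On a program and on its amendment, the interpreter returns the same configuration, and the same actions apart from extra selections.
This does not involve transitions.
\end{enumerate}
Both directions of the correspondence are immediate from these facts, for executions of any length.
The argument covers the whole language of~\cite{CM23}, including recursion and runtime terms, and it assumes no earlier result about that language.
It is a pen-and-paper proof, which we have not mechanised.

\subparagraph{Structure of the paper.}
\Cref{sec:background} fixes the language.
\Cref{sec:amend} states and proves the theorem; the new argument is in \cref{sec:semantic}.
\Cref{sec:implications} derives the consequences for termination and Turing completeness.
\Cref{sec:related} credits the ideas that we build on, and \cref{sec:conclusion} concludes.

\section{Background}
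\label{sec:background}

We work with the language used in~\cite{CM23}, which is defined in full in~\cite{CMP21a,CMP23}, and we write it in ordinary mathematical notation.
Thus extensionally equal states are equal, and the lists of processes attached to procedures are read as the finite sets that they represent.
As in~\cite{CM23}, we leave out the annotations on interactions, which have no effect on execution.

\subsection{Core Choreographies}

\subparagraph{Syntax.}
Let $p,q,r$ range over processes, $x$ over variables, $e$ over expressions, $b$ over Boolean expressions, $X$ over procedure names, and $l$ over $\{\lft,\rgt\}$.
The terms of Core Choreographies (CC) are
\begin{align*}
C &::= \eta;C \mid \Cond{p.b}{C_1}{C_2} \mid \Call X \mid \RT XQC \mid \End\\
\eta &::= p.e\to q.x \mid p\to q[l]
\end{align*}
where $Q$ is a nonempty finite set of processes.
An interaction $\eta$ is a value communication or a selection.
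The \emph{runtime term} $\RT XQC$ stands for a call to $X$ whose body has evolved to $C$, and which the processes in $Q$ have yet to enter.
We use $\RT X\emptyset C$ as \emph{notation} for $C$.

A set of procedure definitions $D$ assigns to each $X$ a nonempty finite set of processes $Q_X$ and a body $C_X$.
A \emph{program} is a pair $(D,C)$.
We write $\pn(\eta)$ and $\pn(C)$ for the sets of processes that occur in $\eta$ and $C$, with $\pn(\Call X)=Q_X$ and $\pn(\RT XQC)=Q\cup\pn(C)$.
The program $(D,C)$ is \emph{well-formed} if:\footnote{In~\cite{CMP23}, nonemptiness of $Q$ and $Q_X$ is a further well-formedness condition. We build it into the syntax, which is harmless because no transition creates an empty runtime term.}
\begin{description}
\item[(W1)] no interaction in $C$ or in any $C_X$ has the same sender and receiver;
\item[(W2)] no $C_X$ contains a runtime term, and $Q\subseteq Q_X$ for each subterm $\RT XQ{C'}$ of $C$;
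\item[(W3)] $\pn(C_X)\subseteq Q_X$ for all $X$.
\end{description}

\subparagraph{Semantics.}
A \emph{state} $s$ gives each process $p$ a store $s(p)$, which maps variables to values.
The state $s[q,x\mapsto v]$ is $s$ with $v$ assigned to $x$ at $q$.
Evaluation is total and local: $\ev(e,s(p))$ is the value of $e$ at $p$, and $\br(b,s(p))$ is $1$ if $b$ is true at $p$ and $2$ otherwise.

A \emph{configuration} $c$ is a pair $(C,s)$.
A \emph{transition label} $t$ is $\com(p,v,q)$, $\sel(p,q,l)$ or $\tau(p)$, and $\pn(t)$ is the set of processes in it.
\Cref{fig:semantics} gives all the rules for transitions $c\step t_D c'$; we drop $D$ when it is fixed.
The first five are the \emph{head rules}, and the last three are the \emph{delay rules}, which permit out-of-order execution.\footnote{These are the eleven rules of~\cite{CMP21a,CMP23}: each of \rn{Cond}, \rn{Call} and \rn{Enter} stands for two. The Coq development derives transitions with more detailed labels and then erases the details, so its \rn{DelayCond} asks for more agreement between the branches than the rule displayed in~\cite{CM23}. Our proofs apply unchanged to either version.}
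An \emph{execution} $c\steps\alpha_D c'$ is a finite, possibly empty, sequence of transitions whose list of labels is $\alpha$.

\begin{figure}[t]
\[
\begin{array}{l@{\quad}l@{\quad}l}
\rn{Com} & (p.e\to q.x;C,\ s)\step{\com(p,v,q)}(C,\ s[q,x\mapsto v]) & v=\ev(e,s(p))\\[.5ex]
\rn{Sel} & (p\to q[l];C,\ s)\step{\sel(p,q,l)}(C,s)\\[.5ex]
\rn{Cond} & (\Cond{p.b}{C_1}{C_2},\ s)\step{\tau(p)}(C_i,s) & i=\br(b,s(p))\\[.5ex]
\rn{Call} & (\Call X,\ s)\step{\tau(p)}(\RT X{Q_X\setminus\{p\}}{C_X},\ s) & p\in Q_X\\[.5ex]
\rn{Enter} & (\RT XQC,\ s)\step{\tau(p)}(\RT X{Q\setminus\{p\}}C,\ s) & p\in Q
\end{array}
\]
\begin{gather*}
\frac{(C,s)\step t(C',s')\qquad \pn(\eta)\cap\pn(t)=\emptyset}
     {(\eta;C,\ s)\step t(\eta;C',\ s')}\ \rn{DelayEta}\\[1ex]
\frac{(C_1,s)\step t(C_1',s')\qquad (C_2,s)\step t(C_2',s')\qquad p\notin\pn(t)}
     {(\Cond{p.b}{C_1}{C_2},\ s)\step t(\Cond{p.b}{C_1'}{C_2'},\ s')}\ \rn{DelayCond}\\[1ex]
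\frac{(C,s)\step t(C',s')\qquad Q\cap\pn(t)=\emptyset}
     {(\RT XQC,\ s)\step t(\RT XQ{C'},\ s')}\ \rn{DelayCall}
\end{gather*}
\caption{Semantics of CC. In \rn{Enter} and \rn{DelayCall}, the set $Q$ is nonempty.}
\label{fig:semantics}
\end{figure}

\subsection{Endpoint Projection}

Projection is needed only for the syntactic part of the theorem.
It maps a choreography $C$ and a process $r$ to a \emph{behaviour} $\proj C$ in the calculus of Stateful Processes (SP)~\cite{CMP21b,CMP23}.
Behaviours can send a value ($q!e$), receive a value ($p?x$), send a selection ($q\oplus l$), or branch on a received selection ($p\mathbin{\&}\{l:B,\ldots\}$); they also include conditionals, calls and $\End$.
We have $\proj\End=\End$ and, taking the first case that applies,
\begin{align*}
\proj{p.e\to q.x;C}&=\begin{cases}q!e;\proj C& r=p\\ p?x;\proj C& r=q\\ \proj C&\text{otherwise}\end{cases}\\
\proj{p\to q[l];C}&=\begin{cases}q\oplus l;\proj C& r=p\\ p\mathbin{\&}\{l:\proj C\}& r=q\\ \proj C&\text{otherwise}\end{cases}\\
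\proj{\Cond{p.b}{C_1}{C_2}}&=\begin{cases}\Cond b{\proj{C_1}}{\proj{C_2}}& r=p\\ \proj{C_1}\sqcup\proj{C_2}&\text{otherwise.}\end{cases}
\end{align*}
The term $\Call X$ projects to a call to $r$'s copy of $X$ if $r\in Q_X$, and to $\End$ otherwise.
The term $\RT XQC$ projects to the same call if $r\in Q$, and to $\proj C$ otherwise.

\emph{Merging}, written $\sqcup$, is a partial operation~\cite{CHY12}.
We use only two of its defining equations:
\begin{equation}\label{eq:merge}
\begin{gathered}
\End\sqcup\End=\End,\\
p\mathbin{\&}\{\lft:B_1\}\ \sqcup\ p\mathbin{\&}\{\rgt:B_2\}=p\mathbin{\&}\{\lft:B_1,\ \rgt:B_2\}.
\end{gathered}
\end{equation}
We say that $C$ is \emph{projectable on $r$} if $\proj C$ is defined.
A program $(D,C)$ is \emph{projectable} if $C$ is projectable on all processes of the program and each $C_X$ is projectable on all processes in $Q_X$.

\subsection{Turing completeness}

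Take the instance of CC whose values are natural numbers and whose local operations are zero, successor and equality test.
A program $(D,C)$ \emph{implements} a partial function $f\colon\mathbb N^k\rightharpoonup\mathbb N$, with inputs $p_1,\ldots,p_k$ and output $q$, if the following holds whenever $s$ stores $n_1,\ldots,n_k$ in a designated variable $x$ at $p_1,\ldots,p_k$.
If $f(n_1,\ldots,n_k)$ is defined, then every maximal sequence of transitions from $(C,s)$ reaches $\End$, with that value in $x$ at $q$.
If it is undefined, then no execution from $(C,s)$ reaches $\End$.

Every partial recursive function is implemented by a well-formed program~\cite{CM20,CMP21a}.
We use this result only in \cref{cor:turing}.

\section{Amendment}
\label{sec:amend}

We first state the theorem.
Write $[\alpha]$ for the multiset of labels in a list $\alpha$, and $+$ for the sum of multisets.
A list $\beta$ is a \emph{selection expansion} of $\alpha$, written $\alpha\preceq\beta$, if
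\[
[\beta]=\sigma+[\alpha]\quad\text{for some multiset $\sigma$ of labels of the form $\sel(p,q,l)$.}
\]
This is the relation \texttt{sel\_exp} of~\cite{CM23}, whose two constructors permute a list and add one selection at a time.
Below, a hat denotes amendment for a list of processes $\ps$, which is defined in \cref{sec:definition}.

\begin{theorem}[Amendment~\cite{CM23}]\label{thm:main}
Let $(D,C)$ be a well-formed program, $\ps$ a list of processes, and $s$ a state.
\begin{enumerate}
\item The program $(\widehat D,\widehat C)$ is well-formed.
\item The choreography $\widehat C$ is projectable on every process in $\ps$.
\item \emph{(Completeness.)} If $(C,s)\steps\alpha_D c'$, then there are $\alpha'$, $\beta$, $C''$ and $s''$ with
\[
c'\steps{\alpha'}_D(C'',s''),\qquad (\widehat C,s)\steps\beta_{\widehat D}(\widehat{C''},s''),\qquad \alpha\alpha'\preceq\beta.
\]
\item \emph{(Soundness.)} If $(\widehat C,s)\steps\beta_{\widehat D}c'$, then there are $\beta'$, $\alpha$, $C''$ and $s''$ with
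\[
c'\steps{\beta'}_{\widehat D}(\widehat{C''},s''),\qquad (C,s)\steps\alpha_D(C'',s''),\qquad \alpha\preceq\beta\beta'.
\]
\end{enumerate}
\end{theorem}
Points 3 and 4, called \texttt{amend\_complete\_many} and \texttt{amend\_sound\_many} in~\cite{CM23}, are the substance of the theorem.

\subsection{Definition}
\label{sec:definition}

The function $\am_\ps$ leaves $\End$ and $\Call X$ unchanged, and satisfies
\[
\am_\ps(\eta;C)=\eta;\am_\ps(C),\qquad \am_\ps(\RT XQC)=\RT XQ{\am_\ps(C)}.
\]
For $C=\Cond{p.b}{C_1}{C_2}$, put $A_i=\am_\ps(C_i)$.
Let $r_1,\ldots,r_k$ be the entries of $\ps$, in order, that differ from $p$ and on which $\Cond{p.b}{A_1}{A_2}$ is not projectable.
Then
\begin{equation}\label{eq:amend}
\begin{aligned}
\am_\ps(C)=\kw{if}\ p.b\ &\kw{then}\ p\to r_1[\lft];\ \cdots;\ p\to r_k[\lft];\ A_1\\
&\kw{else}\ p\to r_1[\rgt];\ \cdots;\ p\to r_k[\rgt];\ A_2.
\end{aligned}
\end{equation}
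An \emph{amendment} of $(D,C)$ is a program $(\widehat D,\widehat C)$ where $\widehat C=\am_\ps(C)$, and $\widehat D$ keeps each $Q_X$ and replaces each $C_X$ by $\am_{\ps_X}(C_X)$.
In~\cite{CM23}, all the lists $\ps_X$ are equal to $\ps$.
We allow them to be arbitrary, since this makes no difference to the proofs.
Note that $\pn$ and projection depend on $D$ only through the sets $Q_X$, so they are the same for $D$ and $\widehat D$.

\subsection{Syntactic Properties}
\label{sec:syntactic}

Points 1 and 2 are routine, as they are in~\cite{CM23}.
We include the argument to keep the proof self-contained.

\begin{lemma}\label{lem:syntax}
For all $C$, $\ps$ and $r$:
\textup{(a)}~if $r\notin\pn(C)$, then $\proj C=\End$;
\textup{(b)}~$\pn(\am_\ps(C))=\pn(C)$;
\textup{(c)}~if $r$ is in $\ps$, then $\am_\ps(C)$ is projectable on $r$.
\end{lemma}
\begin{proof}
Each claim is by induction on $C$, and all cases but the conditional are immediate.
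For the conditional we use the notation of~\eqref{eq:amend}.
Claim (a) follows from the first equation in~\eqref{eq:merge}.
By (a), each $r_j$ already occurs in $\Cond{p.b}{A_1}{A_2}$, which gives (b).

For (c), the terms $A_1$ and $A_2$ are projectable on $r$ by induction.
So are the two branches in~\eqref{eq:amend}, as prefixing an interaction preserves projectability.
This settles the case $r=p$.
If $r$ is one of the $r_j$, then the branches project to $p\mathbin{\&}\{\lft:B_1\}$ and $p\mathbin{\&}\{\rgt:B_2\}$ for some $B_1$ and $B_2$, and these merge by~\eqref{eq:merge}.
Otherwise they project to $\proj{A_1}$ and $\proj{A_2}$, which merge because $r$ is not one of the $r_j$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}, points 1 and 2]
Condition (W1) is preserved because $r_j\neq p$.
Condition (W2) is preserved because amendment creates no runtime terms and changes none of the sets $Q$ and $Q_X$.
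Condition (W3) follows from \cref{lem:syntax}(b), and point 2 is \cref{lem:syntax}(c).
\end{proof}

\subsection{Semantic Properties}
\label{sec:semantic}

Fix $D$.
Our interpreter executes a choreography from the top down.
It stops when it finds $\End$, or when it finds a call after having unfolded $n$ calls.
Its result $\run_n(c)$, or $\run^D_n(c)$ in full, is a pair $(w,d)$ of the multiset of labels produced and the configuration reached.
We treat a label as a singleton multiset, and we write $\tau(Q)=\sum_{p\in Q}\tau(p)$ and $u+(w,d)=(u+w,d)$.
With $v=\ev(e,s(p))$ and $i=\br(b,s(p))$, the definition is
\begin{align*}
\run_n(p.e\to q.x;C,\ s)&=\com(p,v,q)+\run_n(C,\ s[q,x\mapsto v])\\
\run_n(p\to q[l];C,\ s)&=\sel(p,q,l)+\run_n(C,s)\\
\run_n(\Cond{p.b}{C_1}{C_2},\ s)&=\tau(p)+\run_n(C_i,s)\\
\run_n(\RT XQC,\ s)&=\tau(Q)+\run_n(C,s)\\
\run_{n+1}(\Call X,\ s)&=\tau(Q_X)+\run_n(C_X,s)\\
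\run_0(\Call X,\ s)&=(\emptyset,(\Call X,s))\\
\run_n(\End,s)&=(\emptyset,(\End,s)).
\end{align*}
This is a total function, by recursion on $n$ and then on the choreography.
The fourth equation also holds, trivially, for $Q=\emptyset$.

The main observation is that any transition, even one taken out of order, performs an action that the interpreter would have performed.

\begin{lemma}[Step]\label{lem:step}
If $(C,s)\step t(C',s')$ and $n\geq1$, then $\run_n(C,s)=t+\run_m(C',s')$ for some $m\in\{n-1,n\}$.
\end{lemma}
\begin{proof}
First, transitions are \emph{local}: for any transition $(C,s)\step t(C',s')$ and any $q\notin\pn(t)$,
\begin{equation}\label{eq:local}
s'(q)=s(q)\qquad\text{and}\qquad (C,s[q,x\mapsto v])\step t(C',s'[q,x\mapsto v])\quad\text{for all $x,v$.}
\end{equation}
Indeed, a head rule reads and writes only the stores of $\pn(t)$, and a delay rule passes on the states of its premises without inspecting them.

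We prove the lemma by induction on $C$, for all states.
For \rn{Com}, \rn{Sel} and \rn{Cond}, the claim is a defining equation of $\run$, with $m=n$.
For \rn{Enter} and \rn{Call}, it follows from the fourth and fifth equations and from $\tau(Q)=\tau(p)+\tau(Q\setminus\{p\})$ for $p\in Q$, with $m=n$ and $m=n-1$ respectively.

For a delay rule, $C$ and $C'$ begin with the same interaction, guard or set $Q$, none of whose processes is in $\pn(t)$.
By~\eqref{eq:local}, $s$ and $s'$ agree on these processes.
The interpreter therefore starts in the same way on $(C,s)$ and on $(C',s')$: it emits the same multiset $u$, takes the same branch if there is a choice, and applies the same update $\theta$.
Here $\theta$ is $[q,x\mapsto v]$ with $q\notin\pn(t)$ for a value communication, and the identity otherwise.
Thus, for every $j$,
\[
\run_j(C,s)=u+\run_j(C_0,s\theta)\qquad\text{and}\qquad\run_j(C',s')=u+\run_j(C_0',s'\theta),
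\]
where $(C_0,s)\step t(C_0',s')$ is a premise of the rule.
By~\eqref{eq:local} again, $(C_0,s\theta)\step t(C_0',s'\theta)$.
The induction hypothesis for $C_0$ gives $m\in\{n-1,n\}$ with
\[
\run_n(C,s)=u+t+\run_m(C_0',s'\theta)=t+\run_m(C',s').\qedhere
\]
\end{proof}

\begin{lemma}[Completion]\label{lem:completion}
Let $c\steps\alpha c'$, let $n\geq|\alpha|$, and let $\run_n(c)=(w,d)$.
Then $c'\steps{\alpha'}d$ for some $\alpha'$ with $[\alpha\alpha']=w$.
\end{lemma}
\begin{proof}
Apply \cref{lem:step} to each transition in turn.
This is possible because $n\geq|\alpha|$ and each application lowers the counter by at most one.
We obtain $(w,d)=[\alpha]+\run_m(c')$ for some $m\geq0$.
Now read the computation of $\run_m(c')$ as an execution from $c'$ to $d$, and let $\alpha'$ be its list of labels.
Each of the first three equations is one head transition, the fourth is one \rn{Enter} for each process in $Q$, and the fifth is a \rn{Call} followed by one \rn{Enter} for each remaining process in $Q_X$.
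\end{proof}

We now turn to amendment.
Since the counter measures calls and not transitions, the same $n$ serves for both programs.

\begin{lemma}[Invariance]\label{lem:invariance}
For all $n$, $C$, $s$ and $\ps$, there is a multiset $\sigma$ of selections with
\[
\run^{\widehat D}_n(\am_\ps(C),s)=\sigma+\run^D_n(C,s).
\]
\end{lemma}
\begin{proof}
We use induction on $n$ and then on $C$.
In the two cases where the interpreter stops, $C$ is its own amendment and we take $\sigma=\emptyset$.
In the other cases, both sides emit the same labels and make the same changes to the state and the counter.
If $C$ is a conditional, both take the same branch, and the left-hand side then also emits the $k$ selections of~\eqref{eq:amend}, which change neither state nor counter.
At this point the right-hand side continues with a subterm of $C$ or a procedure body, and the left-hand side with an amendment of it, so the induction hypothesis applies.
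\end{proof}

Combining the last two lemmas gives a symmetric statement, in which both programs may already have moved.

\begin{proposition}[Meeting]\label{prop:meeting}
Suppose that $(C,s)\steps\alpha_D c_1$ and $(\widehat C,s)\steps\beta_{\widehat D}c_2$.
Then there are $\alpha'$, $\beta'$ and $(C'',s'')$, where $C''$ is $\End$ or a call, such that
\[
c_1\steps{\alpha'}_D(C'',s''),\qquad c_2\steps{\beta'}_{\widehat D}(C'',s''),\qquad\alpha\alpha'\preceq\beta\beta'.
\]
\end{proposition}
\begin{proof}
Let $n=\max(|\alpha|,|\beta|)$ and $\run^D_n(C,s)=(w,(C'',s''))$.
The interpreter stops only at $\End$ or at a call.
By \cref{lem:invariance}, $\run^{\widehat D}_n(\widehat C,s)=(\sigma+w,(C'',s''))$ for a multiset $\sigma$ of selections.
\Cref{lem:completion}, applied to $D$ and to $\widehat D$, extends both executions to $(C'',s'')$ with $[\alpha\alpha']=w$ and $[\beta\beta']=\sigma+w$.
\end{proof}

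\begin{proof}[Proof of \cref{thm:main}, points 3 and 4]
Apply \cref{prop:meeting} with $\beta$ empty for completeness, and with $\alpha$ empty for soundness.
Since $C''$ is $\End$ or $\Call X$, we have $\widehat{C''}=C''$.
\end{proof}

\begin{example}
Take \cref{lst:source} in a state where the guard is true, and write $p$, $q$ and $r$ for the auditor, the sensor and the log.
The interpreter reaches $\End$ with labels $\tau(p)+\com(q,v,r)+\com(q,v',p)$, where $v$ is the reading and $v'$ the raw data.
The out-of-order transition $\com(q,v,r)$ is completed by $\tau(p)$ and $\com(q,v',p)$.
\Cref{lst:amended} cannot begin with that transition, but it reaches the same configuration with the same three labels and $\sel(p,q,\lft)$.
\end{example}

\section{Implications of Amendment}
\label{sec:implications}

Amendment is used in~\cite{CM20,CM23} to carry Turing completeness over to projectable programs.
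We recover this application from the results above.
Say that $c$ \emph{terminates in} $s^*$ if some execution leads from $c$ to $(\End,s^*)$.

\begin{corollary}\label{cor:termination}
If $c$ terminates in $s^*$, then every maximal sequence of transitions from $c$ is finite and ends in $(\End,s^*)$.
Moreover, $(C,s)$ terminates in $s^*$ under $D$ if and only if $(\widehat C,s)$ terminates in $s^*$ under $\widehat D$.
Hence a program and its amendments implement the same functions.
\end{corollary}
\begin{proof}
Let $c\steps\alpha(\End,s^*)$.
As $\End$ has no transitions, \cref{lem:completion} shows that $\run_n(c)=([\alpha],(\End,s^*))$ for all $n\geq|\alpha|$.
By the same lemma, every execution from $c$ extends to one of length $|\alpha|$ that ends in $(\End,s^*)$.
This proves the first claim.

For the second, apply \cref{prop:meeting} to a terminating execution of one program and the empty execution of the other.
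The former cannot be extended, so they meet at $(\End,s^*)$.
By the first claim, whether a program implements a function depends only on which initial states terminate in which final states, so the third claim follows.
\end{proof}

\begin{corollary}\label{cor:turing}
Every well-formed program has a well-formed, projectable amendment.
Consequently, every partial recursive function is implemented by a well-formed, projectable program.
\end{corollary}
\begin{proof}
Let $\ps$ enumerate $\pn(C)$, and let $\ps_X$ enumerate $Q_X\supseteq\pn(C_X)$.
The resulting amendment is well-formed by \cref{sec:syntactic}.
Each amended choreography is projectable on the processes in its list by \cref{lem:syntax}(c), and on all other processes by \cref{lem:syntax}(a) and (b).
The second claim follows from the Turing completeness of CC and \cref{cor:termination}.
\end{proof}

Using one list per procedure spares us the check, made in~\cite{CM23}, that the particular programs encoding recursive functions become projectable.
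The further step in that work, from projectable programs to Turing completeness of SP, rests on the correctness of projection~\cite{CMP21b}.
It does not concern amendment, and we leave it as it is.

\section{Related Work}
\label{sec:related}

The closest work is that of Cruz-Filipe and Montesi.
They introduced this amendment procedure~\cite{CM20}, and later found the error in its original analysis and formulated and proved \cref{thm:main}~\cite{CM23}.
The theorem and its application to Turing completeness are theirs.
Our contribution is the proof in \cref{sec:semantic}, together with the symmetric form in \cref{prop:meeting}.
We know of no other proof of the corrected theorem.
The sizes of a Coq development and of a paper proof cannot be compared directly, but their structures can.
In place of four correspondences between transitions of two programs, we have one analysis of the transitions of a single program (\cref{lem:step}) and one equation about amendment (\cref{lem:invariance}).

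The idea of understanding concurrent executions of choreographies through sequential ones is not new.
For a calculus with grouped interactions, Cruz-Filipe, Montesi and Peressotti~\cite[Lemma~2.3]{CMP18} show that a concurrent step can be continued to a configuration that is also reachable sequentially.
Cruz-Filipe, Graversen, Montesi and Peressotti~\cite{CGMP23} use head transitions in the metatheory of a Hoare logic for choreographies.
\Cref{lem:completion} is in this tradition.
It also accounts for labels, and it names a target that depends only on the initial configuration and a bound on the length of the execution.
In particular, it implies the confluence of CC, which is proved from a diamond property in~\cite{CMP21a}.

Our tools also have precedents outside choreographies.
Joining reductions at a reduct computed from the source term alone is the idea of Takahashi's proof of the Church--Rosser theorem~\cite{T95}.
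Interpreters with a clock that ticks only at potential sources of divergence are used for compiler verification by Owens, Myreen, Kumar and Tan~\cite{OMKT16}.
\Cref{lem:step} is a labelled, out-of-order variant of the standard lemma that derives big-step evaluation from small-step reduction; see, e.g.,~\cite{LG09}.

Repair procedures for other choreographic languages are given in~\cite{BB16,LMZ13}.
More recently, Acclavio, Manara, Montesi and Qin~\cite{AMMQ26} have given a new proof of the correctness of projection, and Acclavio, Manara, Montesi and Peressotti~\cite{AMMP26} have defined a projection that accepts some choreographies that would otherwise need amendment.
Both are complementary to the question studied here.

\section{Conclusion}
\label{sec:conclusion}

A choreography and its amendment need not match step by step, but their sequential executions pass through the same procedure calls in the same states.
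Every execution can be completed to one of these calls or to $\End$, and this is enough to prove the amendment theorem.

The semantic argument does not use the way in which the receivers of the new selections are chosen.
Nor does it matter that the selections are placed at the start of a branch: the proof of \cref{lem:invariance} works wherever they are inserted.
Strategies that postpone selections, or that relay them through other processes, therefore satisfy the same correspondence, and only their syntactic properties would need a new proof.
A natural next step is to mechanise the argument on top of the library of~\cite{CMP23}.

\begin{thebibliography}{10}

\bibitem{AMMP26}
Matteo Acclavio, Giulia Manara, Fabrizio Montesi, and Marco Peressotti.
\newblock Two sides of the same proof: Extraction and projection in choreographic programming.
\newblock arXiv:2610.29736, 2026.

\bibitem{AMMQ26}
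Matteo Acclavio, Giulia Manara, Fabrizio Montesi, and Xueying Qin.
\newblock Choreographic programming: a semantic approach.
\newblock arXiv:2607.23793, 2026.

\bibitem{BB16}
Samik Basu and Tevfik Bultan.
\newblock Automated choreography repair.
\newblock In {\em Procs.\ FASE}, volume 9633 of {\em LNCS}, pages 13--30. Springer, 2016.

\bibitem{CHY12}
Marco Carbone, Kohei Honda, and Nobuko Yoshida.
\newblock Structured communication-centered programming for web services.
\newblock {\em ACM Trans.\ Program.\ Lang.\ Syst.}, 34(2):8:1--8:78, 2012.

\bibitem{CGMP23}
Lu{\'\i}s Cruz-Filipe, Eva Graversen, Fabrizio Montesi, and Marco Peressotti.
\newblock Reasoning about choreographic programs.
\newblock In {\em Procs.\ COORDINATION}, 2023. arXiv:2304.14539.

\bibitem{CM20}
Lu{\'\i}s Cruz-Filipe and Fabrizio Montesi.
\newblock A core model for choreographic programming.
\newblock {\em Theor.\ Comput.\ Sci.}, 802:38--66, 2020.

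\bibitem{CM23}
Lu{\'\i}s Cruz-Filipe and Fabrizio Montesi.
\newblock Now it compiles! Certified automatic repair of uncompilable protocols.
\newblock In {\em Procs.\ ITP}, 2023. arXiv:2302.14622.

\bibitem{CMP18}
Lu{\'\i}s Cruz-Filipe, Fabrizio Montesi, and Marco Peressotti.
\newblock Communications in choreographies, revisited.
\newblock In {\em Procs.\ SAC}, 2018. arXiv:1711.10201.

\bibitem{CMP21b}
Lu{\'\i}s Cruz-Filipe, Fabrizio Montesi, and Marco Peressotti.
\newblock Certifying choreography compilation.
\newblock In {\em Procs.\ ICTAC}, volume 12819 of {\em LNCS}, pages 115--133. Springer, 2021.

\bibitem{CMP21a}
Lu{\'\i}s Cruz-Filipe, Fabrizio Montesi, and Marco Peressotti.
\newblock Formalising a Turing-complete choreographic language in Coq.
\newblock In {\em Procs.\ ITP}, volume 193 of {\em LIPIcs}, pages 15:1--15:18, 2021.

\bibitem{CMP23}
Lu{\'\i}s Cruz-Filipe, Fabrizio Montesi, and Marco Peressotti.
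\newblock A formal theory of choreographic programming.
\newblock {\em J.\ Autom.\ Reason.}, 67, 2023. arXiv:2209.01886.

\bibitem{LMZ13}
Ivan Lanese, Fabrizio Montesi, and Gianluigi Zavattaro.
\newblock Amending choreographies.
\newblock In {\em Procs.\ WWV}, volume 123 of {\em EPTCS}, pages 34--48, 2013.

\bibitem{LG09}
Xavier Leroy and Herv{\'e} Grall.
\newblock Coinductive big-step operational semantics.
\newblock {\em Inf.\ Comput.}, 207(2):284--304, 2009.

\bibitem{M13}
Fabrizio Montesi.
\newblock {\em Choreographic Programming}.
\newblock Ph.D.\ thesis, IT University of Copenhagen, 2013.

\bibitem{M23}
Fabrizio Montesi.
\newblock {\em Introduction to Choreographies}.
\newblock Cambridge University Press, 2023.

\bibitem{OMKT16}
Scott Owens, Magnus~O. Myreen, Ramana Kumar, and Yong~Kiam Tan.
\newblock Functional big-step semantics.
\newblock In {\em Procs.\ ESOP}, volume 9632 of {\em LNCS}, pages 589--615. Springer, 2016.

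\bibitem{T95}
Masako Takahashi.
\newblock Parallel reductions in $\lambda$-calculus.
\newblock {\em Inf.\ Comput.}, 118(1):120--127, 1995.

\end{thebibliography}

\end{document}
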